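# A short proof of the Fan–Schmeling–Wu dimension formula for multiple ergodic averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Schmeling and Wu expressed the Hausdorff dimension of the level sets of $\frac1n\sum_{k\le n}\varphi(x_k,x_{2k})$ as the Legendre transform of a nonlinear pressure $P$. Their proof first establishes a thermodynamic formalism for $P$, including convexity and a Ruelle-type formula for $P'$. We show that this work is unnecessary. Two elementary dimension bounds are proved without it, and comparing them gives the dimension formula, the Ruelle-type formula and convexity at once. The proof is self-contained and includes the endpoints of the spectrum.

## 1. The theorem

Let $m\ge2$, $S=\{0,\dots,m-1\}$ and $\Sigma=S^{\{1,2,\dots\}}$, with shift $T$. The distance between two sequences is $m^{-N}$, where $N$ is the length of their longest common prefix. We write $[x_1\dots x_N]$ for a cylinder and $\dim$ for Hausdorff dimension. For a nonconstant function $\varphi:S\times S\to\mathbb R$, put

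$$
A_n(x)=\frac1n\sum_{k=1}^n\varphi(x_k,x_{2k}),\qquad E(\alpha)=\{x\in\Sigma: A_n(x)\to\alpha\}.
$$

**Theorem** (Fan–Schmeling–Wu [FSW11]).

**(i)** *For each $s\in\mathbb R$, the system*

$$
t_i^2=\sum_{j\in S}e^{s\varphi(i,j)}t_j\qquad(i\in S)\tag{1}
$$

*has a unique strictly positive solution, and this solution is analytic in $s$. The function $P(s)=\log\sum_j t_j(s)$ is strictly convex, and the limits $\alpha_\pm=P'(\pm\infty)$ are finite.*

**(ii)** *The set $E(\alpha)$ is nonempty if and only if $\alpha\in[\alpha_-,\alpha_+]$.*

**(iii)** *For $\alpha\in[\alpha_-,\alpha_+]$,*

$$
\dim E(\alpha)=\frac{P(s_\alpha)-s_\alpha P'(s_\alpha)}{2\log m}=\frac{\inf_{s\in\mathbb R}\,(P(s)-s\alpha)}{2\log m},
$$

*where $s_\alpha$ is the unique solution of $P'(s)=\alpha$. At $\alpha=\alpha_\pm$ we have $s_\alpha=\pm\infty$, and the middle expression means its limit.*

This contains Lemma 3.1 and Theorem 3.1 of [FSW11]. It also gives the main result there, Theorem 1.2, as follows. That result concerns the level sets $L(\alpha)$ of $\frac1n\sum_{k\le n}f_1(T^kx)f_2(T^{2k}x)$, where $f_1,f_2$ depend only on the first coordinate. With $\varphi(i,j)=f_1(i)f_2(j)$, the transfer equation of [FSW11] is (1), the pressure is $P$, and $L(\alpha)=T^{-1}E(\alpha)$. Thus $L(\alpha)$ is a union of $m$ scaled copies of $E(\alpha)$, and (ii) and (iii) hold for it too. The separate statement in [FSW11] on invariant measures is not discussed here.

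## 2. Previous proofs and what is new

The problem was posed by Fan, Liao and Ma [FLM], who solved a special case with Riesz products. Kenyon, Peres and Solomyak [KPS] computed the dimension of sets such as $\{x:x_kx_{2k}=0\text{ for all }k\}$. For this they introduced a nonlinear equation like (1) and the product measures used below. Peres and Solomyak [PS] treated $m=2$, $\varphi(i,j)=ij$ by explicit calculation, and stated the result for other products on two symbols.

The note [FSW11] only sketches the general proof. The complete proof occupies Sections 2–7 of [FSW16], which also treats $\varphi(x_k,x_{qk},\dots,x_{q^{\ell-1}k})$. Fan, Liao and Wu [FLW] present the two-variable argument for linear cookie-cutters, but rely on [FSW16] for the fixed point, convexity and the law of large numbers. I know of no simpler proof for general $m$ and $\varphi$.

**The main simplification is to reverse the logic.** The earlier proofs study $P$ in order to bound dimensions. We bound dimensions first, without knowing which level set carries each measure. The upper and lower bounds touch, and this forces the required properties of $P$. The table lists the resulting changes and some smaller ones.

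| Task | In [FSW16] and [FLW] | Here |
|---|---|---|
| The typical average is $P'(s)$ | Differentiate (1) and sum a matrix series | Read off from inequality (6) |
| $P$ is convex | Induction on iterates of the nonlinear operator | Read off from the same inequality |
| $P$ is not affine | Part of a separate study of the pressure | Test on sequences of period two |
| Law of large numbers | Second-moment estimates for dependent variables | The classical i.i.d. strong law |
| Dimension of the product measures | A separate theorem using block entropies | The same law, applied to $-\log p$ |
| Analytic solution of (1) | Monotone iteration, then diagonal dominance | One bound on a Jacobian |

**Borrowed ideas.** The measures, the start symbol and the telescoping upper bound come from [KPS]. Identity (5), the passage to $s=\pm\infty$, and the use of analyticity for strict convexity come from [FSW11, FSW16]. Sorting integers by their power of $2$ appears in [FLM], and [KPS] use an i.i.d. law of large numbers with a different grouping. The contraction in Step 1 is standard in discounted dynamic programming [Bl]; see also [CO]. Inequality (6) is an analogue of the classical fact that equilibrium states are tangent to the pressure [W, Chapter 9]. No result from these works is assumed.

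## 3. Proof

Add a start symbol $*$ and let $S_*=S\cup\{*\}$. Set $\varphi(*,j)=0$, and set $x_{k/2}=*$ when $k$ is odd. Then

$$
\sum_{k\le2n}\varphi(x_{k/2},x_k)=nA_n(x).\tag{2}
$$

Put $D(\alpha)=2\log m\cdot\dim E(\alpha)$. For a Borel probability measure $\mu$ on $\Sigma$, put

$$
I_n(\mu,x)=-\tfrac1n\log\mu[x_1\dots x_{2n}]\ \ge0.
$$

We use the following textbook lemma [Bi], whose proof we include for completeness.

**Lemma 1** (Billingsley). *Let $E\subset\Sigma$ be a nonempty Borel set and $c\in\mathbb R$.*

*(a) If $\liminf_n I_n(\mu,x)\le c$ for every $x\in E$, then $2\log m\cdot\dim E\le c$.*

*(b) If $\mu(E)=1$ and $I_n(\mu,x)\to c$ for $\mu$-a.e. $x$, then $2\log m\cdot\dim E\ge c$.*

*Proof.* Dimension can be computed with cylinders of even length. A cylinder of length $2n$ has $\operatorname{diam}^{\,b/(2\log m)}=e^{-bn}$.

(a) Here $c\ge0$, since $I_n\ge0$. Let $c<b<b'$. At most $e^{bn}$ cylinders of length $2n$ have mass at least $e^{-bn}$. For any $n_0$, those with $n\ge n_0$ cover $E$, and $\sum_{n\ge n_0}e^{bn}e^{-b'n}\to0$ as $n_0\to\infty$.

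(b) Let $0<b<c$. There are $n_0$ and $E'\subset E$ with $\mu(E')>0$ such that $I_n\ge b$ on $E'$ for all $n\ge n_0$. Every cover of $E'$ by cylinders of lengths $2n_k\ge2n_0$ then satisfies $\sum_k e^{-bn_k}\ge\mu(E')$. ∎

### Step 1. Solving the equation

Put $u_i=\log t_i$ for $i\in S$ and $u_*=\frac12\log\sum_jt_j$. Positive solutions of (1) correspond to fixed points in $\mathbb R^{S_*}$ of the map

$$
F_s(u)_i=\tfrac12\log\sum_{j\in S}e^{s\varphi(i,j)+u_j}\qquad(i\in S_*).
$$

At every point, the Jacobian $J$ of $F_s$ is half a stochastic matrix, so $\|J\|=\frac12$ for the sup norm. Hence $F_s$ is a contraction and has a unique fixed point $u=u(s)$. Since $\mathrm{Id}-J$ is invertible, the analytic implicit function theorem shows that $u(s)$ and $P(s)=2u_*(s)$ are analytic.

Let $\mathcal K$ be the compact set of stochastic matrices on $S_*$ whose column $*$ is zero. The fixed point equation says precisely that

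$$
p_s(i,j)=e^{s\varphi(i,j)+u_j-2u_i}\qquad(i\in S_*,\ j\in S)\tag{3}
$$

defines an element $p_s$ of $\mathcal K$.

### Step 2. A lower bound from every matrix

Given $p\in\mathcal K$, draw $x_1,x_2,\dots$ in turn, choosing $x_k$ with law $p(x_{k/2},\cdot)$. The resulting measure is

$$
\mu_p[x_1\dots x_N]=\prod_{k\le N}p(x_{k/2},x_k).\tag{4}
$$

Under $\mu_p$, the sequences $(*,x_d,x_{2d},x_{4d},\dots)$, for $d$ odd, are independent Markov chains with transition matrix $p$. Put

$$
\nu_p(i)=\sum_{r\ge0}2^{-r-1}p^r(*,i),
$$

where $p^r$ is the matrix power. The series converges uniformly, so $\nu_p$ is continuous in $p$.

**Lemma 2.** *For every $g:S_*\times S\to\mathbb R$ and $\mu_p$-a.e. $x$,*

$$
\frac1N\sum_{k\le N}g(x_{k/2},x_k)\longrightarrow\sum_{i,j}\nu_p(i)\,p(i,j)\,g(i,j).
$$

*Proof.* Write $k=2^rd$ with $d$ odd. The left side becomes

$$
\sum_{r\ge0}\ \frac1N\sum_{\substack{d\le N/2^r\\ d\text{ odd}}}g(x_{2^{r-1}d},x_{2^rd}).
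$$

For fixed $r$, the inner sum has $2^{-r-1}N+O(1)$ terms. They are i.i.d. with mean $\sum_{i,j}p^r(*,i)p(i,j)g(i,j)$. By the strong law, almost surely, for every $r$ the $r$-th term of the series tends to $2^{-r-1}$ times this mean. That term is bounded by $2^{-r}\max|g|$ for all $N$, so we may sum the limits. ∎

Define two continuous functions on $\mathcal K$, with $0\log0=0$:

$$
a(p)=2\sum_{i,j}\nu_p(i)p(i,j)\varphi(i,j),\qquad h(p)=-2\sum_{i,j}\nu_p(i)p(i,j)\log p(i,j).
$$

Apply Lemma 2 with $N=2n$ to $g=\varphi$ and to $g=-\log p$. In the second case set $g=0$ where $p=0$; almost surely such transitions never occur. By (2) and (4),

$$
A_n(x)\to a(p)\quad\text{and}\quad I_n(\mu_p,x)\to h(p)\qquad\text{for }\mu_p\text{-a.e. }x.
$$

Lemma 1(b) gives the lower bound

$$
E(a(p))\ne\emptyset\quad\text{and}\quad h(p)\le D(a(p))\qquad\text{for all }p\in\mathcal K.\tag{L}
$$

### Step 3. An upper bound from every $s$

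Fix $s$ and let $B_n(x)=\frac1n\sum_{k\le n}u_{x_k}$. As $k$ runs from $1$ to $2n$, the symbol $x_{k/2}$ runs through $x_1,\dots,x_n$ and $n$ copies of $*$. Substitute (3) into (4), and use (2) and $2u_*=P(s)$. For every $x$ this gives

$$
I_n(\mu_{p_s},x)=P(s)-sA_n(x)+2\bigl(B_n(x)-B_{2n}(x)\bigr).\tag{5}
$$

For every $x$ we have $\liminf_n(B_n-B_{2n})\le0$, since otherwise the bounded sequence $B_{2^r}$ would tend to $-\infty$. So Lemma 1(a) gives the upper bound

$$
0\le D(\alpha)\le P(s)-s\alpha\qquad\text{for all }s,\text{ whenever }E(\alpha)\ne\emptyset.\tag{U}
$$

For $\mu_{p_s}$-a.e. $x$, the sequence $B_n(x)$ converges, by Lemma 2 with $g(i,j)=u_j$. Letting $n\to\infty$ in (5) at a typical point shows that the two bounds touch:

$$
h(p_s)=P(s)-s\,a(p_s).\tag{T}
$$

### Step 4. Comparing the bounds

By (T), (L) and (U), for all real $s$ and $\sigma$,

$$
\boxed{\,P(s)-s\,a(p_s)\ \le\ D(a(p_s))\ \le\ P(\sigma)-\sigma\,a(p_s).\,}\tag{6}
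$$

Thus the differentiable function $\sigma\mapsto P(\sigma)-\sigma a(p_s)$ has a global minimum at $\sigma=s$. This has three consequences.

- Its derivative vanishes there, so $P'(s)=a(p_s)$.
- The graph of $P$ lies above all its tangent lines, so $P$ is convex.
- Taking $\sigma=s$ in (6) gives $D(P'(s))=P(s)-sP'(s)=\inf_\sigma\bigl(P(\sigma)-\sigma P'(s)\bigr)$.

So whenever $\alpha=P'(s)$ with $s$ finite, $E(\alpha)$ is nonempty and the formula in (iii) holds. Since $a$ is bounded, the monotone limits $\alpha_\pm$ are finite.

*Outside the interval.* If $\alpha>\alpha_+$, then $P(s)-s\alpha\le P(0)-s(\alpha-\alpha_+)<0$ for large $s$. By (U), $E(\alpha)$ is empty. For $\alpha<\alpha_-$, let $s\to-\infty$ instead.

*Strict convexity.* If the nondecreasing analytic function $P'$ is not strictly increasing, it equals a constant $\beta$. By the previous paragraph, $\beta$ is then the only possible limit of $A_n$. For $x=(i,j,i,j,\dots)$ the limit is $\frac12\bigl(\varphi(i,j)+\varphi(j,j)\bigr)$. Taking $i=j$ gives $\varphi(j,j)=\beta$, and then $\varphi(i,j)=\beta$ for all $i,j$. But $\varphi$ is not constant. So $P'$ is a strictly increasing bijection from $\mathbb R$ onto $(\alpha_-,\alpha_+)$.

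*The endpoints.* Let $\alpha=\alpha_\pm$ and take any sequence $s_k\to\pm\infty$, with the same sign. Pass to a subsequence along which $p_{s_k}\to p\in\mathcal K$. By continuity, $a(p)=\lim P'(s_k)=\alpha$, so $E(\alpha)\neq\emptyset$. For large $k$ we have $s_k\alpha\ge s_kP'(s_k)$. Hence (L), (U) and (T) give

$$
h(p)\le D(\alpha)\le\inf_s\,(P(s)-s\alpha)\le P(s_k)-s_kP'(s_k)=h(p_{s_k})\longrightarrow h(p).
$$

Therefore $D(\alpha)$ equals the infimum, and it equals the limit of $P(s)-sP'(s)$ along the subsequence. Since the original sequence was arbitrary, $P(s)-sP'(s)\to D(\alpha)$ as $s\to\pm\infty$.

This completes the proof of the theorem. ∎

## 4. Two complements

Neither complement is needed above. They show that the same argument recovers further results of [FSW11] and the general dimension formula of [FSW16].

### 4.1. The extreme values

For $y\in\Sigma$, let $G(y)=\sum_{r\ge1}2^{-r}\varphi(y_r,y_{r+1})$. Then

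$$
\alpha_-=\min G,\qquad\alpha_+=\max G.
$$

Indeed, the sequence defined by $x_{2^{r-1}d}=y_r$ for all odd $d$ has $A_n(x)\to G(y)$. So $G$ takes values in $[\alpha_-,\alpha_+]$, by (ii). Conversely, the definitions of $a$ and $\nu_p$ show that $P'(s)=a(p_s)$ is the $\mu_{p_s}$-mean of $G(x_1,x_2,x_4,\dots)$. Hence $\min G\le P'(s)\le\max G$.

In particular, $\alpha_-=\min\varphi$ if and only if some infinite path uses only pairs $(i,j)$ minimizing $\varphi$. Since $S$ is finite, this holds if and only if some cycle does. The same applies to $\alpha_+$ and $\max\varphi$. This is the criterion stated in [FSW11].

### 4.2. Longer geometric progressions

Let $q,\ell\ge2$ be integers, put $Q=q^{\ell-1}$, and let $\varphi:S^\ell\to\mathbb R$ be nonconstant. Consider

$$
A_n(x)=\frac1n\sum_{k\le n}\varphi(x_k,x_{qk},\dots,x_{Qk}).
$$

Replace $S_*$ by the set of words of length less than $\ell$, with $*$ the empty word. For such a word $v$ and $j\in S$, let $v\cdot j$ be the word $vj$, with its first letter deleted if $vj$ has length $\ell$. Let $\varphi(v,j)$ be $\varphi(vj)$ if $vj$ has length $\ell$, and $0$ otherwise. The equation and the pressure of [FSW16] then read

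$$
u_v=\frac1q\log\sum_{j\in S}e^{s\varphi(v,j)+u_{v\cdot j}},\qquad P(s)=(q-1)Q\,u_*.
$$

*The theorem holds in this setting, with $Q\log m$ in place of $2\log m$.* To see this, use cylinders of length $Qn$ in the definition of $I_n$ and in Lemma 1. Replace the leading factor $2$ by $Q$ in $D$, $a$ and $h$. The four steps change as follows.

**Step 1.** The Jacobian is $1/q$ times a stochastic matrix. Let $\mathcal K$ consist of all families of probability vectors $p(v,\cdot)$ on $S$, and put $p_s(v,j)=e^{s\varphi(v,j)+u_{v\cdot j}-qu_v}$.

**Step 2.** Define states $v_k=v_{k/q}\cdot x_k$, where $v_{k/q}=*$ if $q\nmid k$, and draw $x_k$ with law $p(v_{k/q},\cdot)$. Writing $k=q^rd$ with $q\nmid d$ proves Lemma 2 for the averages of $g(v_{k/q},x_k)$, with

$$
\nu_p(v)=(q-1)\sum_{r\ge0}q^{-r-1}p^r(*,v).
$$

Here $p^r$ is the $r$-step transition matrix of the chain of states. The word $v_{k/q}$ has length $\ell-1$ exactly when $Q\mid k$, so (2) becomes $\sum_{k\le Qn}\varphi(v_{k/q},x_k)=nA_n(x)$.

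**Step 3.** With $B_n=\frac1n\sum_{k\le n}u_{v_k}$, identity (5) becomes

$$
I_n=P(s)-sA_n+Q\,(B_{Qn/q}-B_{Qn}).
$$

The last term has lower limit at most $0$ everywhere, by telescoping along $n=q^r$. It tends to $0$ almost surely, by Lemma 2. This gives (U) and (T).

**Step 4.** Only the test for strict convexity changes. The sequence defined by $x_{q^{r-1}d}=y_r$ for $q\nmid d$ has limiting average

$$
G(y)=(q-1)\sum_{r\ge1}q^{-r}\varphi(y_r,\dots,y_{r+\ell-1}).
$$

Since $qG(y)-G(Ty)=(q-1)\varphi(y_1,\dots,y_\ell)$, the function $G$ is not constant. So more than one limit occurs, and $P'$ is not constant. ∎
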